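# Operator approach to the normalization of the Gluing Theorem in String Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator proof of the Gluing Theorem, including its normalization, is given for any two Witten vertices, in any dimension and with a general cutoff on the oscillator modes. The normalization equals one for all vertices if and only if the central charge vanishes and the cutoff is exponential. The anomaly of oscillator level truncation is found in closed form for equal vertices and for the descent relations, and no rescaling of the vertices can remove it.

Pacs: 11.25.Sq, 11.25.Hf

---

The associativity and gauge invariance of open String Field Theory [1] rest on the gluing of vertices. LeClair, Peskin and Preitschopf [2] showed that contracting two vertices gives the vertex of the sewn surface, with coefficient one when the total central charge vanishes. The proof was simplified and extended to one loop in [3]. Abdurrahman, Bordes and Lara [4] gave an algebraic version for Witten's vertices and argued that the factor $\mathbf D_x\mathbf D_\phi\,e^{Q^2\mathbf k/2}$ produced by the contraction equals one. The logarithm of each of these three terms diverges, so the statement needs a cutoff.

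Later work showed that the choice of cutoff matters. In the continuous basis [5], where the Neumann matrices are diagonal, one finds a finite factor different from one [6,7]. Belov [7] absorbed it into a normalization of each vertex. Cutting the matrices to a finite size, as is done in numerical work, gives still other numbers, known from fits [8,9]. Fuchs and Kroyter [10] proposed an exponential cutoff (a stub) and gave evidence that it restores the value one. To our knowledge, neither the limit of the truncated contraction nor the class of cutoffs for which the theorem holds has been determined.

We settle both questions for bosonized ghosts. The normalization splits into the continuous basis result and a new term, which comes from modes near the cutoff and depends only on the two angles at the midpoint. This term is sensitive enough to single out the exponential cutoff.

We first write the vertices in a convenient form and state the two theorems. We then prove the gluing formula for arbitrary vertices and work it out for level truncation, in particular for $3+3\to4$. After that we find the cutoffs with unit normalization, and we close with an outlook.

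It is enough to describe one boson with background charge $Q$, for which $e^{q\phi}$ has weight $h=q(q+Q)/2$. Each of the $D$ coordinates is the case $Q=0$. The total central charge is $c=D+1-3Q^2$, which vanishes for $D=26$, $Q=-3$. We omit the ordering signs of ghost operators, which do not depend on the cutoff.

Place the point $z$ of string number $j=0,\dots,N-1$ at $y=u+j\pi/2$, where $u=\arctan z$. On states created by exponentials with $\sum q_i=-Q$, the vertex $\langle V_N|$ of [2] takes the value $e^{W_N}$, where

$$W_N=\sum_{i<j}q_iq_j\log|S_N(y_i-y_j)|+2\sum_i h_i\log\cos u_i,\qquad S_N(y)=\frac N2\sin\frac{2y}N. \tag{1}$$

Fock states are obtained by differentiating in the $q_i$ and $z_i$.

We identify a sequence $(v_n)_{n\ge1}$ with the function $\sum v_nz^n/\sqrt n$, and put $C_{mn}=(-1)^n\delta_{mn}$ and $x=\pi\kappa/4$. Let $e(\kappa)$ be the sequence with generating function $(e^{\kappa u}-1)/\kappa$. The map $v\mapsto\sum v_ne_n(\kappa)$ is unitary from $\ell^2$ onto $L^2(d\nu)$, with $d\nu=\kappa\,d\kappa/(2\sinh2x)$ [5]. For a function $F(\kappa)$ we write

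$$F_{mn}=\int d\nu\,F e_me_n,\qquad \hat F(t)=\frac1{4\pi}\int d\kappa\,Fe^{i\kappa t/2},\qquad \check F(\kappa)=F(-\kappa).$$

Let $\langle\!\langle H\rangle\!\rangle$ denote $\int_{\mathbb R} H\,d\kappa/2\kappa$, with the $\kappa^{-2}$ term of the integrand subtracted and the rest taken as a principal value. We need two standard integrals:

$$\Big\langle\!\!\Big\langle\frac{e^{\kappa\eta}}{\sinh Nx}\Big\rangle\!\!\Big\rangle=-\log\Big(2\cos\frac{2\eta}N\Big),\qquad \big\langle\!\big\langle(\coth Nx-\coth Mx)e^{\kappa\eta}\big\rangle\!\big\rangle=\log\frac{N S_M(\eta)}{M S_N(\eta)}. \tag{2}$$

A function $s(\kappa)$ also defines a vector $\ell[s]$, by

$$\ell[s](z)=\big\langle\!\big\langle (e^{\kappa u}-1)\,s/\sinh2x\big\rangle\!\big\rangle. \tag{3}$$

In particular $J=\ell[1]$ has generating function $-\log\cos u$. Its components are $J_{2k}=(-1)^{k+1}/\sqrt{2k}$ and $J_{2k+1}=0$, so it is not in $\ell^2$.

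We glue string $0$ of $V_N$ to string $0$ of $V_{N'}$ and put $M=N+N'-2$. Primes refer to the second vertex. The glued strings carry charges $q,q'$ with $q+q'=-Q$. The external charges of the first vertex are encoded in

$$\Omega(\kappa)=\sum_i q_ie^{\kappa\eta_i},\qquad \eta_i=\frac{N\pi}4-y_i,\qquad |\eta_i|<\frac{(N-1)\pi}4 ,$$

so that $\Omega(0)=q'$.

Put $g(u)=\log(S_N(u)/\sin u)$. By (1), the vertex acts on the oscillators of the glued string as $\exp(W_N^0+\frac12a\cdot Aa+b\cdot a)$. Here $W_N^0$ is (1) with the charge $q$ at $y=0$, the matrix $A$ is generated by $g(u_1-u_2)-g(u_1)-g(u_2)$, and

$$b(z)=q\,g(u)+(q+Q)\log\cos u+\sum_i q_i\log\frac{S_N(y_i-u)}{S_N(y_i)}.$$

With (2) this gives the diagonal form found in [7], namely $A=\tau C$ and $b=\ell[s]$ with

$$\tau=\tau_N=\frac{\sinh(N-2)x}{\sinh Nx},\qquad s=q\tau+q'-\Omega\,\frac{\sinh2x}{\sinh Nx}. \tag{4}$$

The maximum of $|\tau|$ is $\theta=\tau(0)=1-2/N$, and $s(0)=-Q\theta$.

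A *profile* is a non-increasing function $r:[0,\infty)\to[0,1]$ with $r(0)=1$, which is $C^\infty$ near $0$ and is $O(e^{-\xi^\alpha})$ as $\xi\to\infty$ for some $\alpha>0$. The regulated BPZ product is

$$|V_2^R\rangle=\exp(-a^\dagger\cdot CR\,a'^\dagger)\,|q,q'\rangle,\qquad R_{mn}=r(n/L)\,\delta_{mn}. \tag{5}$$

The step profile $1_{\xi\le1}$ is oscillator level truncation, and $e^{-\xi}$ is a stub of length $1/L$. For each boson, the Gaussian formula [11] gives the contraction as

$$e^{W_N^0+W_{N'}^0}\,\det(1+TR)^{-1/2}\exp\Big[-\tfrac12\,\mathbf b\cdot C\Sigma R(1+TR)^{-1}\mathbf b\Big], \tag{6}$$

$$T=\begin{pmatrix}0&\tau\\ \tau'&0\end{pmatrix},\qquad \Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathbf b=\begin{pmatrix}b\\b'\end{pmatrix}.$$

The answer involves the same operators on the line $t=\log(n/L)$. There $F(\kappa)$ acts as convolution with $\hat F$, and $R$ as multiplication by $r(e^t)$. With $\boldsymbol\theta$ the constant function $(\theta,\theta')$, define

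$$X=\int_0^1\lambda\,d\lambda\;\mathrm{tr}\big[(1-R)(1+\lambda T)^{-1}TR\,(1+\lambda TR)^{-1}T\big], \tag{7}$$

$$Y=\int dt\;(R\Sigma\boldsymbol\theta)\cdot(1+TR)^{-1}T(1-R)(1+T)^{-1}\boldsymbol\theta. \tag{8}$$

The proof below gives a precise meaning to both expressions and shows that they are finite. Finally put

$$\beta=\frac{(N-2)(N'-2)(N+N')}{NN'M},\qquad \Lambda=\log2L+\int_0^\infty\big(r(\xi)-e^{-\xi}\big)\frac{d\xi}\xi,$$

$$f(t)=\frac1{2t}\Big[\coth\frac tN+\coth\frac t{N'}-\coth\frac tM-\coth\frac t2\Big].$$

**Theorem 1.** *For all $N,N'\ge2$, all $D,Q$ and every profile, on any external Fock states,*

$$\lim_{L\to\infty}Z_L^{-1}\,\langle V_N|\langle V_{N'}|V_2^R\rangle=\langle V_M|,\qquad \log Z_L=\frac{c\beta}{12}\,\Lambda+\mathcal B+\mathcal E_r, \tag{9}$$

*where*

$$\mathcal B=\frac{Q^2}2\log\frac{NN'}{2M}+(D+1)\int_0^\infty\frac{f(0)-f(t)}{e^t-1}\,dt,\qquad \mathcal E_r=-(D+1)X-\frac{Q^2}4Y. \tag{10}$$

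**Theorem 2.** *One has $Z_L\to1$ for all $N,N'\ge3$ if and only if $c=0$ and $r(\xi)=e^{-\varepsilon\xi}$ for some $\varepsilon>0$.*

The term $\mathcal B$ is what the continuous basis calculation gives [6,7], and the "if" part of Theorem 2 follows from the argument of [2]. The existence of the limit (9), the term $\mathcal E_r$ and the "only if" part are the new results.

The proof of Theorem 1 needs control of the matrices at large mode number. The scaling form below parallels the corner asymptotics of Grunsky coefficients found by Johansson and Viklund [12], and (12) extends the spectral density formula of [6] to a general profile. We write $K$ for constants independent of $L$, and $\epsilon_n=(-1)^{\lfloor n/2\rfloor}$.

**Lemma 1.** *Let $F$ be even, analytic and $O(e^{-\pi|\kappa|/2})$ in $|\mathrm{Im}\,\kappa|\le2\delta_0<1$. Then $F_{mn}=0$ for $m-n$ odd. For $m\le n$ of equal parity,*

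$$\sqrt{mn}\,|F_{mn}|\le K\Big(\frac mn\Big)^{\delta_0},\qquad \epsilon_m\epsilon_n\sqrt{mn}\,F_{mn}-2\hat F\Big(\log\frac mn\Big)\to0\quad(m\to\infty). \tag{11}$$

*Moreover*

$$\mathrm{tr}\,RF=2\hat F(0)\Lambda-2\int_0^\infty\frac{\hat F(0)-\hat F(t)}{e^t-1}\,dt+o(1). \tag{12}$$

*Proof.* Setting $w=iz$ gives $\sqrt n\,e_n=i^{n-1}\varphi_n$, where

$$\sum_n\varphi_n(\kappa)w^{n-1}=\frac1{1-w^2}\Big(\frac{1-w}{1+w}\Big)^{i\kappa/2}.$$

Cauchy's estimate on $|w|=1-1/2n$ gives $|\varphi_n|\le Kn^{\delta_0}e^{\pi|\kappa|/4}$ in the strip. Deforming the contour onto the cuts $w=\pm e^p$ gives

$$\varphi_n=\frac{\sinh2x}{\pi\kappa}\big[I_n(\kappa)-(-1)^nI_n(-\kappa)\big],\qquad I_n(\kappa)=n\int_0^\infty e^{-np}\Big(\tanh\frac p2\Big)^{i\kappa/2}dp. \tag{13}$$

Since $\varphi_n(-\kappa)=(-1)^{n-1}\varphi_n(\kappa)$, the elements with $m-n$ odd vanish, and for the others

$$\epsilon_m\epsilon_n\sqrt{mn}\,F_{mn}=\frac1\pi\int d\kappa\,F(\kappa)\,\varphi_m(-\kappa)\,I_n(\kappa). \tag{14}$$

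On the line $\mathrm{Im}\,\kappa=-2\delta_0$ we have $|I_n|\le n^{-\delta_0}$. Shifting the contour there proves the bound in (11).

For real $\kappa$, the inequality $0\le\log(v/\tanh v)\le v^2/3$ gives

$$\big|I_n-(2n)^{-i\kappa/2}\Gamma(1+i\kappa/2)\big|\le|\kappa|/n^2 .$$

Use this in (14), first for $I_n$ and then for the two terms of $\varphi_m$. The errors are $O(m^{\delta_0}n^{-2})$ and $O(m^{-2})$. Since $|\Gamma(1+i\kappa/2)|^2=2x/\sinh2x$, one of the two remaining terms is $2\hat F(\log m/n)$. The other is the Fourier transform of an integrable function at $\log4mn$, and tends to zero.

For (12), take first $r=e^{-\xi}$. Summing (14) with the generating function of the $\varphi_n$ gives

$$\mathrm{tr}\,RF=\frac1\pi\int d\kappa\,F\int_0^\infty\frac{dp}{2\sinh(p+1/L)}\left[\frac{\tanh(p/2)}{\tanh((p+1/L)/2)}\right]^{i\kappa/2}.$$

With the bracket replaced by $1$, the inner integral is $\frac12\log2L+o(1)$. In the difference put $Lp=1/(e^t-1)$. The bracket then lies in $[e^{-t},1]$ and tends to $e^{-t}$, while the measure increases to $dt/(2(e^t-1))$. Dominated convergence gives (12). For any other profile, add $\sum_n(r(n/L)-e^{-n/L})F_{nn}$, which by (11) tends to $2\hat F(0)\int(r-e^{-\xi})d\xi/\xi$. ∎

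**Lemma 2.** *Let $s_1,s_2$ be analytic and $O(e^{a|\kappa|})$, with $a<\pi/4$, in a strip around the real axis. Then $\ell[s_1]-s_1(0)J\in\ell^2$, and $F\ell[s_1]=\ell[Fs_1]$ for $F$ as in Lemma 1. Moreover*

$$\ell[s_1]\cdot CR\,\ell[s_2]=\tfrac12s_1(0)s_2(0)\,\Lambda+\big\langle\!\big\langle\check s_1s_2/\sinh2x\big\rangle\!\big\rangle+o(1). \tag{15}$$

*Proof.* Put $\tilde s=s_1-s_1(0)$. The vector $v=\ell[\tilde s]$ has wave function $\tilde s/\kappa\in L^2(d\nu)$. Its generating function has derivative

$$\frac1{1+z^2}\int\frac{\tilde s\,e^{\kappa u}}{2\sinh2x}\,d\kappa .$$

A contour shift bounds this by $K|1+z^2|^{\delta-1}$ in the unit disc, for some $0<\delta<1/2$. Parseval's identity on $|z|=1-1/2k$ then gives $\sum_{k<n\le2k}|v_n|^2\le Kk^{-2\delta}$. Hence $J\cdot v$ converges absolutely, and so does $FJ$ by (11).

Both sums can therefore be computed by Abel summation. The sequence $\rho^nJ_n$ has wave function $[1-\cos(\kappa\,\mathrm{artanh}\,\rho)]/\kappa$. As $\rho\to1$, the Riemann–Lebesgue lemma gives $FJ=\ell[F]$ and $J\cdot v=\langle\!\langle\tilde s/\sinh2x\rangle\!\rangle$.

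Finally $C\ell[s]=\ell[\check s]$, $J\cdot RJ=\frac12\Lambda-\log2+o(1)$ and $\langle\!\langle1/\sinh2x\rangle\!\rangle=-\log2$. Expanding both vectors in (15) into a multiple of $J$ and a remainder proves the formula. ∎

We now prove Theorem 1. The functions (4) satisfy the hypotheses of the lemmas, and $\|T\|<1$. The starting point is the identity

$$R(1+TR)^{-1}=R(1+T)^{-1}+R(1+TR)^{-1}T(1-R)(1+T)^{-1}. \tag{16}$$

Replace $T$ by $\lambda T$, multiply by $T$, take the trace and integrate over $\lambda$. This gives

$$\log\det(1+TR)=\mathrm{tr}\,R\log(1-\tau\tau')+X_L, \tag{17}$$

where $X_L$ is (7) evaluated with the discrete matrices.

Consider the first terms of (16) and (17). We have

$$1-\tau\tau'=\frac{\sinh2x\,\sinh Mx}{\sinh Nx\,\sinh N'x},$$

and the transform of $\log(1-e^{-2N|x|})$ is $N/2t^2-\coth(t/N)/2t$. So the transform of $\log(1-\tau\tau')$ is $f$, and $f(0)=-\beta/12$. By (12), the $D+1$ determinants contribute $(D+1)\beta\Lambda/12$ and the integral in $\mathcal B$.

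By Lemma 2, the first term of (16) contributes $\frac12U(0)\Lambda+\langle\!\langle U/\sinh2x\rangle\!\rangle$ to the exponent of (6). Here $U=-\frac12\check{\mathbf s}\cdot\Sigma(1+T)^{-1}\mathbf s$ and $\mathbf s=(s,s')$. One finds $U(0)=-Q^2\beta/2$, which completes the coefficient $c\beta/12$ of $\Lambda$. To compute $U$, note that by (4)

$$\mathbf s=(1+T)\begin{pmatrix}q'\\q\end{pmatrix}-\sinh2x\begin{pmatrix}\Omega/\sinh Nx\\ \Omega'/\sinh N'x\end{pmatrix}.$$

The addition formulas for $\sinh$ then give

$$\begin{aligned}\frac U{\sinh2x}={}&-\frac{qq'}{\sinh2x}-\frac{\check\Omega\Omega'+\Omega\check\Omega'}{2\sinh Mx}\\&+\Big\{\frac{q^2}2(\coth Nx-\coth2x)+\frac{q(\Omega+\check\Omega)}{2\sinh Nx}+\frac{\Omega\check\Omega}2(\coth Nx-\coth Mx)\Big\}+\{\cdots\}',\end{aligned} \tag{18}$$

where the last bracket has primed and unprimed quantities exchanged. We integrate with (2):

- The terms linear in $\Omega$ or $\Omega'$ cancel the interactions of $q$ and $q'$ in $W_N^0+W_{N'}^0$.
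- The terms $\Omega\check\Omega$ and $\Omega'\check\Omega'$ turn $S_N$ and $S_{N'}$ into $S_M$.
- The mixed term supplies the interaction between the two groups of external charges, whose separation on the new vertex is $M\pi/4+\eta_i-\eta_j'$.

We obtain $W_M$ plus a constant. Using $\Omega(0)=q'$ and $\Omega'(0)=q$, this constant is

$$qq'\log\Big(2\cdot\frac4M\cdot\frac N4\cdot\frac{N'}4\Big)+\frac{q^2+q'^2}2\log\frac{NN'}{2M}=\frac{Q^2}2\log\frac{NN'}{2M}.$$

This reproduces $\langle V_M|$, with all its zero modes, and the rest of $\mathcal B$.

It remains to treat the second terms of (16) and (17). Fix the parity of $n$, and send $\epsilon_n$ times the $n$-th basis vector to the normalized indicator function of $[\log\frac nL,\log\frac{n+2}L)$. This embeds the modes isometrically in $L^2(\mathbb R)$, and we extend the matrices $F$ by zero on the complement.

By (11), the kernel of $F$ is then bounded by $Ke^{-\delta_0|t-t'|}$ and tends pointwise to $\hat F(t-t')$, so $F$ converges strongly. The operator $R$ becomes a step function tending almost everywhere to $r(e^t)$, with $1-R\le Ke^t$ and $R\le Ke^{-t}$. The vector $J$ becomes a bounded function tending to $-1/\sqrt2$ in the even sector.

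By Schur's test, conjugation with $e^{\pm\delta t}$ changes the norm of $T$ by $O(\delta)$, uniformly in $L$. Fix $0<\delta<\delta_0$ so small that the norm stays below one. The Neumann series for $(1+\lambda TR)^{-1}$ then converges uniformly, with or without these weights, and the inverses converge strongly as $L\to\infty$. This also justifies applying (16) to $\mathbf b$.

For the trace, put $\omega=e^{-\delta|t|}$ and write the integrand of (7) as

$$\mathrm{tr}\;\big[\omega^{-1}(1-R)GR\big]\,(1+\lambda TR)^{-1}\,\big[T\omega\big],\qquad G=(1+\lambda T)^{-1}T.$$

Lemma 1 applies to $G$ uniformly in $\lambda$, if $\delta_0$ is chosen small enough. The kernels of both brackets are thus dominated by fixed square integrable functions, so both converge in Hilbert–Schmidt norm. This defines the trace on the line. Counting the two parities, $X_L\to2X$.

For the exponent, write the second term of (16), taken between the vectors of (6), as the pairing of

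$$e^{\delta t}RC\Sigma\mathbf b\qquad\text{with}\qquad \big[e^{-\delta t}(1+TR)^{-1}Te^{\delta t}\big]\;e^{-\delta t}(1-R)(1+T)^{-1}\mathbf b .$$

The functions $e^{\delta t}R$ and $e^{-\delta t}(1-R)$ are bounded by $K\omega$. By Lemma 2, $\mathbf b$ and $(1+T)^{-1}\mathbf b$ are multiples of $J$ plus fixed vectors in $\ell^2$. The embedding carries those fixed vectors to $t=-\infty$, so they drop out. The multiples of $J$, once multiplied by the two functions, converge in norm. Since $\mathbf s(0)=-Q\boldsymbol\theta$, the pairing tends to $Q^2Y/2$.

These two limits give $\mathcal E_r$. All estimates are locally uniform for complex $q_i$ and $|z_i|<1$, so the derivatives that produce Fock states converge too. This proves Theorem 1. ∎

We turn to level truncation, with $D=26$ and $Q=-3$, and write $\gamma(N,N')=\lim Z_L$. Now $R=P$ is a projection, and on the line it projects onto $t<0$. For $N=N'$, diagonalizing $\Sigma$ reduces $1+T$ to the scalars $1\pm\tau$. Factorizing these into hyperbolic sines as before, the transforms of $\log(1\pm\tau)$ are

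$$\begin{aligned}f_+&=\frac1{2t}\Big[\coth\frac tN+\coth t-\coth\frac t{N-1}-\coth\frac t2\Big],\\ f_-&=\frac1{2t}\Big[\coth\frac tN+\coth\frac t{N-1}-\coth\frac t{2N-2}-\coth t\Big].\end{aligned} \tag{19}$$

Define

$$E_\pm(N)=\int_0^\infty t f_\pm^2\,dt,\qquad \mu_N=\int_0^\infty tf_+\,dt=\frac12\log\frac{N^N}{4(N-1)^{N-1}}.$$

The Kac–Akhiezer theorem [13] applies to the positive symbols $1\pm\tau$, whose kernels are smooth and decay exponentially. It states that on an interval of length $l\to\infty$,

$$\log\det(1\pm\tau)=l f_\pm(0)+E_\pm+o(1).$$

Apply (17) with $R$ the projection onto that interval. The factor $1-R$ splits into two half-lines, and each contributes the scalar version of (7) in the limit. Hence $2X=E_++E_-$.

For $Y$ we need the solution $\psi$ of $(1+P\tau P)\psi=1$, on the half-line reflected to $t>0$. Put $g_+(k)=\exp\int_0^\infty f_+e^{ikt}dt$, so that $g_+(0)^2=1+\theta$. Wiener–Hopf factorization gives

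$$\int_0^\infty\psi\,e^{ikt}dt=\frac i{k\,g_+(k)g_+(0)},\qquad\text{and hence}\qquad \int_0^\infty\Big(\psi-\frac1{1+\theta}\Big)dt=\frac{\mu_N}{1+\theta}.$$

By (16), $Y=2\theta^2\mu_N/(1+\theta)$.

The descent relation $N'=1$ has $\tau'=-1$ and $b'=QJ$. For $R=P$ the determinant in (6) becomes $\det(1+\tau P)$, and the exponent becomes

$$-\tfrac12(b+b')\cdot CP(1+\tau P)^{-1}(b+b')+\tfrac12b'\cdot CPb'.$$

The proof of Theorem 1 applies with the scalar $\tau$ in place of $T$. It gives $\mathcal B$ at $N'=1$, together with $2X=E_+$ and $Y=(1-\theta)^2\mu_N/(1+\theta)$. We have proved

$$\begin{aligned}\log\gamma(N,N)&=\mathcal B(N,N)-\frac{27}2\big(E_+(N)+E_-(N)\big)-\frac{9(N-2)^2}{4N(N-1)}\,\mu_N,\\ \log\gamma(N,1)&=\mathcal B(N,1)-\frac{27}2E_+(N)-\frac{9}{2N(N-1)}\,\mu_N.\end{aligned} \tag{20}$$

For the cubic vertex,

$$f_+=\frac{\cosh(t/3)-1}{t\sinh t},\qquad f_-=\frac{\cosh(t/3)-\cosh(t/2)}{t\sinh t},\qquad \mu_3=\frac12\log\frac{27}{16}.$$

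Expanding the numerators and integrating term by term gives rapidly convergent series of zeta values. They yield $E_+(3)\approx0.00605$, $E_-(3)\approx0.01170$, $\mathcal B(3,3)\approx0.4924$ and $\mathcal B(3,1)\approx-0.95986$. Therefore

$$\gamma(3,3)\approx1.167,\qquad \gamma(3,1)\approx0.290.$$

So the factor in the $3+3\to4$ gluing of [4] does not tend to one when its matrices are truncated.

The number $e^{\mathcal B(3,1)}\approx0.38295$ agrees with the continuous basis value $0.382948$ quoted in [8]. The truncation fit of [8] is $0.340$, which differs from our result. With charge $-Q/2$ on each external string, $s=-Q/3+\frac Q2(\tau-\frac13)$, and the second term comes from the matter Neumann coefficients. Multiplying that term by $\sqrt2$ changes our limit to $0.340$. This suggests a mismatch of $\alpha'$ conventions in the fit, although we cannot confirm it.

The anomaly (20) cannot be absorbed in the vertices. Contract two cubic vertices and $V_1$ in the two possible orders, removing the cutoff after each gluing. Since $\gamma(3,2)=1$, the resulting factors are $\gamma(3,3)\gamma(4,1)$ and $\gamma(3,1)$. Their ratio is unchanged by any rescaling of the vertices. The terms $\mathcal B$ cancel in it, as found in [7], but (20) leaves

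$$\log\frac{\gamma(3,3)\,\gamma(4,1)}{\gamma(3,1)}=-\frac{27}2\big(E_-(3)+E_+(4)\big)-\frac38\log\frac{32}{27}<0. \tag{21}$$

We now prove Theorem 2. For $N,N'\ge3$ we have $\beta>0$, so by (9) a finite nonzero limit requires $c=0$. We assume this from now on.

Let $r=e^{-\varepsilon\xi}$; here we follow [2]. Take a single external ghost charge $-Q$, which has weight zero, and no other insertion, so that $W_M=0$. Each vertex then defines on the glued string a weight zero primary acted on by $\exp\sum_{n>0} v_nL_n$, where $L_n$ are the total Virasoro generators.

The contraction (6) is analytic in $e^{-\varepsilon/L}$ in the unit disc. Its $k$-th Taylor coefficient is the pairing of two descendants of level $k$. For $c=h=0$ this pairing vanishes at every level $k>0$, so the contraction is exactly one. Since $Z_L$ in (9) does not depend on the external states, $\mathcal B+\mathcal E_{\exp}=0$.

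Conversely, suppose that $\mathcal E_r=\mathcal E_{\exp}$ for all integers $N,N'\ge3$. The first step is to fix $N$ and continue in $N'$ to the half-plane $\mathrm{Re}\,N'\ge3/2$.

For real $x$ we have $|\tau'|\le1$, because $|\sinh(v+iw)|^2=\sinh^2v+\sin^2w$. In the strip $|\mathrm{Im}\,x|\le1/(4|N'|^2)$ we have

$$|\tau'|\le K|N'|\,e^{-|\mathrm{Re}\,x|}.$$

Indeed, $\tau'$ is bounded for $|N'x|\le1$, and in the rest of the strip $|\mathrm{Re}\,N'x|\ge1/|N'|$.

By the three lines theorem, $\sup|\tau|\,\sup|\tau'|$ stays below a fixed number less than one in a strip of width proportional to $|N'|^{-3}$. Conjugating a convolution with $e^{\pm\delta t}$ shifts $\kappa$ by $2\delta$ in the imaginary direction. Thus, for $\delta_0=2\delta$ proportional to $|N'|^{-3}$, the operator $(\lambda TR)^2$ is a uniform strict contraction, with or without the weights. The kernels of $T$ and $G$ are bounded by $K|N'|e^{-\delta_0|t-t'|}$.

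Every norm used above to define $X$ and $Y$ is therefore bounded by a power of $|N'|$. So $\mathcal E_r-\mathcal E_{\exp}$ is analytic and polynomially bounded in the half-plane, and vanishes at the integers $N'\ge3$. By Carlson's theorem [14] it vanishes identically.

The second step is to expand at $N'=2$. There $\tau'=\theta'\chi+O(\theta'^2)$, with $\chi=2x/\sinh2x$ and $\hat\chi=1/(4\cosh^2(t/2))$. Since $T$ is off-diagonal, $\tau$ and $\tau'$ alternate in (7) and (8), and only the lowest term of each is linear in $\theta'$. With $D+1=3Q^2$ we get

$$\mathcal E_r=-\frac{Q^2}4\,\theta'\int dt\,\hat\chi\,(12\hat\tau_N+\theta^2)\,\mathcal D_r+O(\theta'^2), \tag{22}$$

$$\mathcal D_r(t)=\frac12\int_0^\infty\frac{d\xi}\xi\Big[r(\xi)+r(\xi e^t)-2r(\xi)r(\xi e^t)\Big].$$

The function $H=\hat\chi\,(\mathcal D_r-\mathcal D_{\exp})$ is even, continuous and exponentially decaying. For every integer $N\ge3$ it satisfies

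$$\int dt\,H(t)\Big[12\hat\tau_N(t)+1-\frac4N+\frac4{N^2}\Big]=0,\qquad \hat\tau_N(t)=-\frac1{\pi N}\,\mathrm{Im}\coth\frac{t+i\pi}N. \tag{23}$$

Expand (23) in $1/N$. This is legitimate because $\coth\zeta-1/\zeta$ is analytic and bounded for $|\mathrm{Im}\,\zeta|\le\pi/3$, and $H$ has finite moments. Only even powers occur in $\hat\tau_N$, so the order $1/N$ gives $\int H=0$. The order $N^{-2k}$ then gives

$$\int H\,\mathrm{Im}(t+i\pi)^{2k-1}dt=0,$$

because the Bernoulli numbers $B_{2k}$ are nonzero. These even polynomials have degrees $0,2,4,\dots$, so all moments of $H$ vanish. Since $H$ decays exponentially, $H=0$, that is, $\mathcal D_r=\mathcal D_{\exp}$.

The last step is to recover $r$. Let $\xi_1,\xi_2$ be independent random variables with law $-dr$. Then $\mathcal D_r(t)$ is half the expectation of $|t-\log(\xi_1/\xi_2)|$, so $\mathcal D_r''$ is the law of $\log(\xi_1/\xi_2)$. The Mellin transform $\mathcal M(\zeta)=-\int\xi^\zeta dr$ therefore satisfies, on the imaginary axis,

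$$\mathcal M(\zeta)\mathcal M(-\zeta)=\Gamma(1+\zeta)\Gamma(1-\zeta).$$

Because $r$ is smooth at the origin, $\mathcal M$ is meromorphic, with at most simple poles at the negative integers. Hence $\Phi=\mathcal M/\Gamma(1+\zeta)$ is entire and $\Phi(\zeta)\Phi(-\zeta)=1$. It follows that $\log\Phi=\sum_{k\ \mathrm{odd}}d_k\zeta^k$ is entire, with real coefficients.

The decay of $r$ gives $\log|\Phi|\le K\rho\log\rho$ on $\zeta=\rho e^{i\vartheta}$, for $|\vartheta|\le\pi/2$ and large $\rho$. For odd $k$, the functions $k\cos\vartheta\pm\cos k\vartheta$ are non-negative on this interval, and the odd cosines are orthogonal on it. Integrating the inequality against these two functions gives $|d_k|\rho^k=O(\rho\log\rho)$, so $d_k=0$ for $k\ge3$.

Thus $\mathcal M=e^{d_1\zeta}\Gamma(1+\zeta)$, which means $r(\xi)=\exp(-e^{-d_1}\xi)$. This proves Theorem 2. ∎

Theorem 2 excludes every profile of compact support, so no cutoff of this type that uses finite matrices is free of the anomaly. It can be made as small as desired with $r=e^{-\xi}1_{\xi\le\Xi}$, since the convergence argument used for (7) and (8) gives $\mathcal E_r\to\mathcal E_{\exp}$ as $\Xi\to\infty$.

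Some questions remain. For level truncation with unequal $N,N'\ge3$, the expressions (7) and (8) involve a $2\times2$ Wiener–Hopf problem that we have not solved in closed form. Truncating the fermionic ghosts is a different regularization, with other numerical limits [8,9], and is not covered here. Loops and closed string vertices are also left open.

In summary, the contraction of two Witten vertices converges, for every profile, to the glued vertex times the factor (9). In the critical dimension the divergences of this factor cancel, but a finite contribution from the modes at the cutoff survives. Level truncation leaves an anomaly that no normalization of the vertices removes, and the stub is the only profile for which the Gluing Theorem holds with coefficient one for all vertices.
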